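\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\title[The modified Futaki invariant of complete intersections]{A short proof of the formula for the modified Futaki invariant of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fano variety, K\"ahler-Ricci soliton, complete intersection}
\subjclass[2010]{53C25}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{exam}[theo]{Example}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddc}{\frac{\sqrt{-1}}{2\pi}\partial\bar{\partial}}

\begin{document}
\begin{abstract}
Takahashi expressed the function whose differential is the modified Futaki invariant of a (possibly singular) Fano complete intersection as an integral over the ambient projective space. We give a short proof of this formula. The point is to replace the exponential weight by a Cauchy kernel, after which each defining equation just multiplies the integral by a linear polynomial. The same observation evaluates the ambient integral, so the function becomes a sum of residues in one variable.
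\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $M$ be a Fano manifold of dimension $n$ and $V$ a holomorphic vector field on $M$. A K\"ahler-Ricci soliton with respect to $V$ is a K\"ahler form $\omega_0\in c_1(M)$ with ${\rm Ric}(\omega_0)-\omega_0=L_V\omega_0$. Given a Hermitian metric $h$ on $-K_M$ with curvature form $\omega_h$ and holomorphy potential $\mu_{h,V}$ (see \S2.1), put
\begin{equation}\label{eq:def}
\cF(V)=-\frac{1}{c_1(M)^n}\int_M e^{\mu_{h,V}}\omega_h^n,
\qquad
{\rm Fut}_V(W)=\left.\frac{d}{dt}\cF(V+tW)\right|_{t=0}.
\end{equation}
Tian-Zhu \cite{TZ02} showed that the modified Futaki invariant ${\rm Fut}_V$ does not depend on $h$, and that it vanishes if a soliton exists. The same definitions make sense on singular Fano varieties, where they enter the K-stability of the pair $(M,V)$ studied by Berman-Witt Nystr\"om \cite{BN14}.

The purpose of this paper is to give a simpler proof of the following theorem. We write $|z|^2=\sum_{i=0}^N|z^i|^2$, and $\omega=\ddc\log|z|^2$ for the Fubini-Study form of $\CP^N$.

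\begin{theo}[{Takahashi \cite[Theorem 1.1]{Tak16}}]\label{theo:main}
Let $M\subset\CP^N$ be a Fano variety of dimension $n=N-s$ which is the complete intersection of homogeneous polynomials $F_1,\ldots,F_s$ of degrees $d_1,\ldots,d_s$, and let $m\omega\in c_1(M)$. Suppose that $V\in\mathfrak{sl}(N+1,\mathbb C)$ satisfies $VF_i=\alpha_iF_i$ with $\alpha_i\in\mathbb C$, and put $\theta_V=V\log|z|^2$. Then $m=N+1-\sum_i d_i$ and
\begin{equation}\label{eq:main}
\cF(V)=-\frac{n!\,e^{\sum_i\alpha_i}}{d_1\cdots d_s\,m^{n}}\int_{\CP^N}\prod_{i=1}^s(d_i\omega+d_i\theta_V-\alpha_i)\,e^{m\theta_V}e^{m\omega}.
\end{equation}
\end{theo}

Here $M$ may be singular, and $V$ need not be diagonalizable. The idea is to attach to each $V$-invariant subvariety $X$ of dimension $p$ the function
\begin{equation}\label{eq:R}
R_X(\zeta)=\int_X\frac{\omega^p}{(\zeta-\theta_V)^{p+1}},\qquad \zeta\in\mathbb C,\quad |\zeta|>\max_{\CP^N}|\theta_V|.
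\end{equation}
Cutting $X$ by an equation of degree $r$ and weight $\alpha$ multiplies $R_X$ by $r\zeta-\alpha$ (Lemma \ref{lemm:cut}). Hence $R_M=\prod_i(d_i\zeta-\alpha_i)\cdot R_{\CP^N}$, and Cauchy's integral formula turns this identity into \eqref{eq:main}. Cutting $\CP^N$ by linear equations computes $R_{\CP^N}$ as well, and leaves no integral over a variety at all:

\begin{coro}\label{coro:res}
In the situation of Theorem \ref{theo:main},
\begin{equation}\label{eq:res}
\cF(V)=-\frac{n!\,e^{\sum_i\alpha_i}}{d_1\cdots d_s\,m^{n}}\sum_{\lambda\in\mathbb C}\operatorname*{Res}_{\zeta=\lambda}\frac{e^{m\zeta}\prod_{i=1}^s(d_i\zeta-\alpha_i)}{\det(\zeta-V)}.
\end{equation}
\end{coro}

Lu computed the Futaki invariant of complete intersections \cite{Lu99} and the modified Futaki invariant of smooth hypersurfaces \cite{Lu03}. His method combines adjunction, the Poincar\'e-Lelong formula and an integration by parts along $V$. These are also our ingredients, and the first proof in \cite[\S3]{Tak16}, which follows Lu, is the work closest to ours. That proof keeps the weight $e^{m\theta_V}$. Its recursion then does not close up, since each cut brings in a new moment of $\theta_V$, and it is solved by differentiating the induction hypothesis along the ray $tV$ and applying a combinatorial identity \cite[Lemmas 3.2, 3.4 and 3.5]{Tak16}. With the weight in \eqref{eq:R} the new moment cancels, and there is no recursion left to solve. This choice of weight is the contribution of the present paper. The second proof in \cite[\S4]{Tak16}, modelled on Arezzo-Della Vedova \cite{AV11}, assumes that $V$ is Hermitian. It uses the Koszul complex, the equivariant Riemann-Roch formula and the convergence of spectral measures from \cite{BN14}.

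The functions that appear are familiar in equivariant intersection theory. The product $\prod_i(d_i\zeta-\alpha_i)$ represents the equivariant class of $M$. Yotov \cite{Yot99} derived Lu's formula from equivariant Chow groups, and Inoue \cite{Ino20} treats the Tian-Zhu functional by equivariant intersections. For diagonalizable $V$, the rational function in \eqref{eq:res} is, up to sign conventions, the equivariant multiplicity of the cone over $M$ at its vertex, for which Rossmann \cite{Ros89} gave an integral formula. None of this theory is needed below. The only results we use, beyond elementary facts, are the classical formulas of Poincar\'e-Lelong and Cauchy.

In \S2 we fix conventions and state these two formulas. Theorem \ref{theo:main} and Corollary \ref{coro:res} are proved in \S3, and \S4 contains examples.

\section{Preliminaries}
\subsection{Holomorphy potentials}
Varieties are irreducible, and Fano varieties are normal and of positive dimension. An integral over a variety $X$ is taken over its regular part $X_\reg$, and over a point it means evaluation. As usual, the equations of a complete intersection generate its ideal. Thus $dF_1,\ldots,dF_s$ are linearly independent at every nonzero point of the cone over $M_\reg$.

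We regard $V$ as a linear vector field of type $(1,0)$ on $\mathbb C^{N+1}$, and also as the induced field on $\CP^N$. Its flow is $g_\tau=\exp(\tau V)$, $\tau\in\mathbb C$, and $L_V=\frac{\partial}{\partial\tau}g_\tau^*|_{\tau=0}$ on differential forms. From now on we write $\theta=\theta_V$. This is a smooth complex valued function on $\CP^N$, and since $V$ is holomorphic,
\begin{equation}\label{eq:ham}
i_V\omega=\frac{\ii}{2\pi}\bar\partial\theta.
\end{equation}

Let $h$ be a Hermitian metric on $-K_{M_\reg}$ with Chern connection $\nabla$. The holomorphy potential is the function by which $L_V-\nabla_V$ acts on $-K_{M_\reg}$. If $\sigma$ is a local holomorphic frame of $K_{M_\reg}$ and $L_V\sigma=b\sigma$, this gives $\mu_{h,V}=-b-V\log|\sigma^{-1}|_h^2$. Equivalently,
\begin{equation}\label{eq:mu}
L_V\Omega_h=-\mu_{h,V}\,\Omega_h,\qquad\text{where}\quad \Omega_h=|\sigma^{-1}|_h^2\,(\ii)^{n^2}\sigma\wedge\bar\sigma
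\end{equation}
is the volume form determined by $h$. For singular $M$, the function $\cF$ is defined by \eqref{eq:def} using any admissible $h$, that is, one for which some power is the restriction of a smooth metric on a line bundle over an ambient projective manifold (see \cite[\S2.3]{Hou08} or \cite[\S2.3]{Tak16}). We shall use the metric induced by the Fubini-Study metric.

\subsection{The formulas of Poincar\'e-Lelong and Cauchy}
\begin{theo}[{Poincar\'e-Lelong formula, see \cite[Chapter III, \S2 and \S4]{Dem}}]\label{theo:PL}
Let $X\subset\CP^N$ be a variety of dimension $p\geq1$ and $F$ a homogeneous polynomial of degree $r$. Assume that $Y=X\cap\{F=0\}$ is irreducible and that $F|_X$ has a simple zero at some point of $X_\reg$. Then $u=\log(|F|^2/|z|^{2r})$ is integrable on $X$ with respect to $\omega^p$, and every smooth $(p-1,p-1)$-form $\varphi$ on $\CP^N$ satisfies
\[
\int_Y\varphi=r\int_X\omega\wedge\varphi+\int_X u\,\ddc\varphi .
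\]
\end{theo}

For singular $X$, this is the usual formula on a resolution of $X$. The additional components of the divisor of $F$ map into $Y\setminus X_\reg$, which has dimension less than $p-1$, so they contribute nothing.

For an entire function $f$, put $f(\theta+\omega)=\sum_jf^{(j)}(\theta)\omega^j/j!$. This is a finite sum, and it is multiplicative in $f$. Let $\Gamma$ be a positively oriented circle $|\zeta|=\rho$ with $\rho>\max|\theta|$. Cauchy's formula for the $p$-th derivative and Fubini's theorem give, for every variety $X\subset\CP^N$ of dimension $p$,
\begin{equation}\label{eq:cauchy}
\frac{1}{2\pi\ii}\int_\Gamma f(\zeta)R_X(\zeta)\,d\zeta=\frac1{p!}\int_Xf^{(p)}(\theta)\,\omega^p=\int_Xf(\theta+\omega).
\end{equation}

\section{The calculation of the function $\cF$}
We first find the holomorphy potential. The result is due to Lu \cite[Theorem 4.1]{Lu99} and Hou \cite[\S3]{Hou08}. We read it off from the Poincar\'e residue.

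\begin{lemm}\label{lemm:adj}
We have $m=N+1-\sum_id_i$, and there is an admissible metric $h$ with $\omega_h=m\omega$ and $\mu_{h,V}=\sum_i\alpha_i+m\theta$.
\end{lemm}
\begin{proof}
Let $\pi\colon C\to M_\reg$ be the cone over $M_\reg$ without its vertex, and $E$ the Euler vector field. The equation
\[
dF_1\wedge\cdots\wedge dF_s\wedge\sigma=dz^0\wedge\cdots\wedge dz^N
\]
defines a nowhere vanishing holomorphic $(n+1)$-form $\sigma$ on $C$. Put $\eta=i_E\sigma$. If $g\in GL(N+1,\mathbb C)$ satisfies $g^*F_i=c_iF_i$ for all $i$, then pulling back this equation by $g$ shows that
\begin{equation}\label{eq:eta}
g^*\eta=\frac{\det g}{c_1\cdots c_s}\,\eta .
\end{equation}

Taking $g$ scalar, we see that $\eta$ is homogeneous of degree $k=N+1-\sum_id_i$. Since $i_E\eta=0$, each $\eta_z$ is the pull-back of a nonzero element of $K_{M_\reg}$ at $\pi(z)$. So $z^{\otimes k}\mapsto\eta_z$ is an isomorphism $\mathcal O(-k)|_{M_\reg}\simeq K_{M_\reg}$. As $M$ is normal, $c_1(M)=k[\omega]$, and therefore $m=k$. Under this isomorphism the Fubini-Study metric of $\mathcal O(m)$ becomes an admissible metric $h$ with $\omega_h=m\omega$ and
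\[
\pi^*\Omega_h=|z|^{-2m}(\ii)^{n^2}\eta\wedge\bar\eta .
\]

Taking $g=g_\tau$ in \eqref{eq:eta}, where $\det g_\tau=1$ and $c_i=e^{\alpha_i\tau}$, we get $L_V\eta=-(\sum_i\alpha_i)\eta$. Also $L_V\bar\eta=0$ and $V|z|^{-2m}=-m\theta|z|^{-2m}$. Now \eqref{eq:mu} gives the value of $\mu_{h,V}$.
\end{proof}

The next lemma is the main step.

\begin{lemm}\label{lemm:cut}
Let $X$, $F$, $r$, $Y$ be as in Theorem \ref{theo:PL}. Assume that the flow of $V$ preserves $X$, and that $VF=\alpha F$ on the cone over $X$ for a constant $\alpha$. Then
\[
R_Y(\zeta)=(r\zeta-\alpha)\,R_X(\zeta).
\]
\end{lemm}
\begin{proof}
Fix $\zeta$ and put $\nu_j=\omega^j/(\zeta-\theta)^{j+1}$, a smooth form on $\CP^N$. By \eqref{eq:ham}, we have $i_V\nu_p=\frac{\ii}{2\pi}\bar\partial\nu_{p-1}$. Since $\nu_p$ has top degree on $X_\reg$, Cartan's formula gives $L_V\nu_p=\ddc\nu_{p-1}$ there. Thus Theorem \ref{theo:PL} with $\varphi=\nu_{p-1}$ reads
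\begin{equation}\label{eq:one}
R_Y(\zeta)=\int_Xr(\zeta-\theta)\,\nu_p+\int_Xu\,L_V\nu_p .
\end{equation}
On the cone over $X$ we have $g_\tau^*F=e^{\alpha\tau}F$. So on $X$,
\[
g_\tau^*u=u+2\,{\rm Re}(\alpha\tau)-r\log\frac{|g_\tau z|^2}{|z|^2}.
\]
Here $u$ is integrable and the other terms are smooth on $\mathbb C\times\CP^N$, so we may differentiate $\int_Xg_\tau^*(u\nu_p)$ under the integral sign. This integral is independent of $\tau$, because $g_\tau$ is an automorphism of $X$. Applying $\partial/\partial\tau$ at $\tau=0$, we obtain
\begin{equation}\label{eq:two}
\int_Xu\,L_V\nu_p=\int_X(r\theta-\alpha)\,\nu_p .
\end{equation}
When \eqref{eq:two} is inserted in \eqref{eq:one}, the two terms $r\theta$ cancel, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
The sets $M_k=\{F_1=\cdots=F_k=0\}$, $0\leq k\leq s$, are preserved by the flow. We check that Theorem \ref{theo:PL} applies to them. Each irreducible component of $M_k$ has dimension at least $N-k$. It therefore meets $\{F_{k+1}=\cdots=F_s=0\}$ in dimension at least $n$, and so contains $M$. At a point of $M_\reg$ the $dF_i$ are independent, so $M_k$ is smooth there. Hence $M_k$ has only one component, and for $k<s$ the restriction of $F_{k+1}$ to $M_k$ has a simple zero at that point.

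Applying Lemma \ref{lemm:cut} once for each equation, we get
\begin{equation}\label{eq:key}
R_M(\zeta)=P(\zeta)\,R_{\CP^N}(\zeta),\qquad P(\zeta)=\prod_{i=1}^s(d_i\zeta-\alpha_i).
\end{equation}
The leading terms as $\zeta\to\infty$ give $\int_M\omega^n=d_1\cdots d_s$. Hence, by Lemma \ref{lemm:adj} and by \eqref{eq:cauchy} with $X=M$ and $f(\zeta)=e^{m\zeta}$,
\begin{equation}\label{eq:F}
\begin{split}
\cF(V)&=-\frac{e^{\sum_i\alpha_i}}{d_1\cdots d_s}\int_Me^{m\theta}\omega^n\\
&=-\frac{n!\,e^{\sum_i\alpha_i}}{d_1\cdots d_s\,m^n}\cdot\frac{1}{2\pi\ii}\int_\Gamma e^{m\zeta}P(\zeta)R_{\CP^N}(\zeta)\,d\zeta .
\end{split}
\end{equation}
By \eqref{eq:cauchy} with $X=\CP^N$ and $f(\zeta)=P(\zeta)e^{m\zeta}$, this is \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:res}]
Triangularize $V$. That is, choose a basis $\ell_0,\ldots,\ell_N$ of linear forms with $V\ell_j\equiv\lambda_j\ell_j$ modulo $\ell_0,\ldots,\ell_{j-1}$. Cutting $\CP^N$ successively by $\ell_0,\ldots,\ell_{N-1}$ leads, through invariant linear subspaces, to a fixed point at which $\theta=\lambda_N$. So Lemma \ref{lemm:cut} gives
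\[
\frac1{\zeta-\lambda_N}=\prod_{j=0}^{N-1}(\zeta-\lambda_j)\cdot R_{\CP^N}(\zeta),
\qquad\text{that is,}\qquad
R_{\CP^N}(\zeta)=\frac{1}{\det(\zeta-V)} .
\]
Take $\Gamma$ large enough to enclose all the $\lambda_j$, and apply the residue theorem in \eqref{eq:F}.
\end{proof}

\section{Examples}
We apply Corollary \ref{coro:res} to the two singular surfaces treated in \cite[\S5]{Tak16}, and then to the ordinary Futaki invariant. In the first two examples $n=2$, $m=1$ and $t\neq0$.

\begin{exam}\label{exam:cubic}
For the cubic $z_0z_1^2+z_2z_3(z_2-z_3)=0$ in $\CP^3$ and $V={\rm diag}(-7t,5t,t,t)$, the weight is $\alpha_1=3t$. Hence
\[
\cF(V)=-2e^{3t}\sum_\lambda\operatorname*{Res}_{\zeta=\lambda}\frac{e^\zeta}{(\zeta+7t)(\zeta-5t)(\zeta-t)}
=-\frac{e^{-4t}}{48t^2}-\frac{e^{8t}}{24t^2}+\frac{e^{4t}}{16t^2}.
\]
This agrees with \cite[Example 5.5]{Tak16}. The repeated eigenvalue needs no special treatment.
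\end{exam}

\begin{exam}
For the surface $z_0z_1+z_2^2=z_1^2+z_3z_4=0$ in $\CP^4$ and $V={\rm diag}(-7t,3t,-2t,5t,t)$, the weights are $\alpha_1=-4t$ and $\alpha_2=6t$. The polynomial $P(\zeta)=4(\zeta+2t)(\zeta-3t)$ cancels two factors of $\det(\zeta-V)$. What remains is the sum of residues in Example \ref{exam:cubic}, now multiplied by $-2e^{2t}$. Thus, as in \cite[Example 5.6]{Tak16},
\[
\cF(V)=-\frac{e^{-5t}}{48t^2}-\frac{e^{7t}}{24t^2}+\frac{e^{3t}}{16t^2}.
\]
\end{exam}

\begin{exam}
Let $M$ and $V$ be as in Theorem \ref{theo:main}. Since $V$ is traceless, on $\Gamma$ we have
\[
\frac{\prod_i(d_i\zeta-t\alpha_i)}{\det(\zeta-tV)}=\frac{d_1\cdots d_s}{\zeta^{n+1}}\left(1-\frac t\zeta\sum_i\frac{\alpha_i}{d_i}+O(t^2)\right)
\]
as $t\to0$. Differentiating $\cF(tV)$ at $t=0$ therefore gives
\[
{\rm Fut}_0(V)=-\sum_i\alpha_i+\frac{m}{n+1}\sum_i\frac{\alpha_i}{d_i}.
\]
Up to the normalizing factor $c_1(M)^n$, this is Lu's formula \cite{Lu99}.
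\end{exam}

\end{document}
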